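\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
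\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Tails of invariant measures and eigenvalues]{How light can the tail of an invariant measure be without eigenvalues?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Flytzanis, a Hilbert space operator that preserves a non-trivial probability measure with finite second moment has a unimodular eigenvalue. We prove an exact converse. Every tail bound that does not force a finite second moment is obeyed by a mixing invariant measure, with full support, of an invertible operator without eigenvalues. The earlier examples of Steenbeck and Zhao have infinite first moment. We show that the first moment is the exact threshold for measures of positive entropy. On Banach spaces, a non-trivial invariant measure forces an eigenvalue whenever the approximate point spectrum meets the unit circle in a countable set, and countability cannot be relaxed.
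\end{abstract}
\maketitle

\section{Introduction and main results}

Unimodular eigenvectors are the classical source of invariant measures in linear dynamics, and one would like to know when they are the only source. Throughout, operators are bounded and linear, Hilbert and Banach spaces are complex, separable and non-zero, and measures are Borel probability measures. The unit circle is denoted by $\Sone$, and a measure is \emph{non-trivial} if it is not $\delta_0$. The basic positive result is the following.

\begin{theorem}[{\cite{Fly}, \cite[Lemma 4.4]{GL}}]\label{thm:fly}
If an operator on a Hilbert space preserves a measure $\varrho$ with $\int\|x\|^2\,\varrho(\mathrm dx)<\infty$, then its unimodular eigenvectors span a subspace whose closure contains the support of $\varrho$.
\end{theorem}

Answering a question from \cite{GMM,GL}, Steenbeck \cite[Theorem 1.3]{St} showed that the moment condition cannot simply be dropped: there is an invertible Hilbert space operator with a non-trivial invariant measure and no eigenvalues. Zhao \cite[entries Q77, Q78, Q84 of the index]{Zh} has since constructed eigenvalue-free operators that have an ergodic measure with full support, that are universal in the sense of Glasner and Weiss \cite{GW}, or that lie in an entire group whose invariant measure is in weak $L^1$.

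All of these measures have infinite first moment. For Zhao's examples this is part of the statements. Steenbeck's measure is the law of a function on the circle whose Fourier coefficients would be eigenvectors if it were integrable. The whole range between the first and the second moment is thus left open, and sharpness of the moment condition is among the problems raised in the outlook of \cite{St}.

We call a non-increasing function $\tau\colon[1,\infty)\to(0,1]$ a \emph{tail bound}, and say that $\varrho$ \emph{obeys} $\tau$ if $\varrho(\|x\|>t)\le\tau(t)$ for all $t\ge1$.

\begin{question}\label{q:main}
Which tail bounds are obeyed by a non-trivial invariant measure of a Hilbert space operator without eigenvalues?
\end{question}

Our main result answers this with no regularity assumption on $\tau$.

\begin{theorem}\label{thm:main}
For a tail bound $\tau$ the following are equivalent.
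\begin{enumerate}
\item[(i)] $\int_1^\infty t\,\tau(t)\dd t=\infty$.
\item[(ii)] Some Hilbert space operator without unimodular eigenvalues has a non-trivial invariant measure obeying $\tau$.
\item[(iii)] There is an invertible Hilbert space operator $T$ without eigenvalues, with $\|T^n\|\le1+|n|$ for $n\in\Z$, that has an invariant measure which has full support, is mixing of all orders and obeys $\tau$.
\end{enumerate}
\end{theorem}

For instance, $\tau(t)=t^{-2}$ gives a measure with finite moments of every order $p<2$. More generally, the theorem decides every moment condition. It also gives the optimal form of the semigroup example proposed in \cite[Remark 1.4]{St} and obtained in weak $L^1$ in \cite{Zh}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing. A non-trivial invariant measure with $\int\Phi(\|x\|)\,\varrho(\mathrm dx)<\infty$ forces an eigenvalue for all Hilbert space operators if and only if $\liminf_{t\to\infty}\Phi(t)/t^2>0$.
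\item[(b)] If $\int_1^\infty t\,\tau(t)\dd t=\infty$, there is a Hilbert space operator $A$ such that no $\e^{tA}$, $t\in\R\setminus\{0\}$, has an eigenvalue, while all of them preserve one measure with full support that obeys $\tau$.
\end{enumerate}
\end{corollary}

The dependence of the operator on $\tau$ is unavoidable.

\begin{proposition}\label{prop:dep}
For each Hilbert space operator without unimodular eigenvalues there is a tail bound with $\int_1^\infty t\,\tau(t)\dd t=\infty$ that none of its non-trivial invariant measures obeys.
\end{proposition}

The measures we construct for Theorem~\ref{thm:main} have zero entropy. This too is forced, since positive entropy has its own exact threshold.

\begin{theorem}\label{thm:entropy}
\begin{enumerate}
\item[(a)] If a Hilbert space operator preserves a measure with positive entropy and finite first moment, then its eigenvalues include a subset of $\Sone$ of positive Lebesgue measure.
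\item[(b)] Let $\tau$ be a tail bound with $\int_1^\infty\tau(t)\dd t=\infty$. There is an invertible operator $T$ without eigenvalues on a Hilbert space $\cH$ such that every invertible ergodic transformation of a non-atomic standard probability space is isomorphic to $(\cH,\varrho,T)$ for some measure $\varrho$ that has full support and obeys $\tau$.
\end{enumerate}
\end{theorem}

Part (b) is the optimal quantitative form of Zhao's universality theorem for invertible systems, in which all positive moments are infinite. Zhao also treats non-invertible systems, which we do not. The closest predecessor of (a) that we know is Grivaux's study \cite[Section 5]{Gr} of the unimodular point spectrum of universal operators under a second moment assumption.

Finally, we drop all moment assumptions and pass to Banach spaces. By \cite[Theorem 1.5]{St}, a non-trivial invariant measure makes the approximate point spectrum $\sigma_{\mathrm{ap}}(T)$ meet $\Sone$. It even meets $\Sone\setminus\{1\}$ if the measure is \emph{non-fixing}, that is, not concentrated on $\ker(T-1)$. The next theorem contains both statements.

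\begin{theorem}\label{thm:spec}
Let $T$ be an operator on a Banach space with a non-trivial invariant measure $\varrho$. There is a non-empty compact set $\Sigma\subseteq\sigma_{\mathrm{ap}}(T)\cap\Sone$ whose isolated points are all eigenvalues of $T$, and one can take $\Sigma\ne\{1\}$ if $\varrho$ is non-fixing. In particular, $T$ has a unimodular eigenvalue if $\sigma_{\mathrm{ap}}(T)\cap\Sone$ is countable.

Conversely, every uncountable compact subset of $\Sone$ contains the spectrum of an operator on a closed subspace of $c_0$ that has a non-trivial invariant measure and no eigenvalues.
\end{theorem}

Shkarin \cite{Sh} proved that the spectrum of a frequently hypercyclic operator has no isolated points, and Beise \cite{Be} excluded, under additional conditions, spectra in the closed disc that meet $\Sone$ in a finite set. We use Shkarin's idea of counting the zeros of entire functions of exponential type zero, but need no assumption on the spectrum off the circle. The converse is modelled on the eigenvalue-free operator with a Gaussian invariant measure found by Bayart and Grivaux \cite{BG}.

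\subsection*{Outlook}
Two questions remain. Which compact subsets of $\Sone$ can be the spectrum of an eigenvalue-free \emph{Hilbert} space operator with a non-trivial invariant measure? And for a given ergodic system, what is the supremum of the $p$ for which it has an eigenvalue-free Hilbert space model with finite $p$-th moment? For aperiodic invertible systems our results place this number in $[1,2]$ and show that both endpoints occur.

\section{Proofs}

\subsection{Stacks of tapes}\label{sec:stack}

As in \cite{GW,St}, the operator will be a shift, and the measure will be the law of a stationary process written on a two-sided tape. We use infinitely many tapes, each obtained from the next by a contractive filter. An eigenvector then carries at least as much energy on each tape as on the previous one, so its norm is infinite. The stationary process has to carry this energy too, but we can concentrate it on a rare event.

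Let $\eta(n)$ be the probability vector on $\Z$ proportional to $(1+|n|)^{-2}$. We write $T$ for the left shift on any space of two-sided sequences.

\begin{definition}
A \emph{stack} consists of the following data for each $k\ge1$:
\begin{itemize}
\item a finite-dimensional Hilbert space $E_k$;
\item a Laurent polynomial $P_k(z)$ whose coefficients are linear maps $E_{k+1}\to E_k$, with $\|P_k(z)\|\le1$ on $\Sone$;
\item a weight $\eta_k=\eta*\psi_k$, where $\psi_k$ is a finitely supported probability vector on $\Z$.
\end{itemize}
Its Hilbert space $\cH$ consists of all $x=(x_k)_{k\ge1}$, $x_k\colon\Z\to E_k$, with
\[
x_k=P_k(T)x_{k+1}\quad(k\ge1),\qquad
\|x\|^2:=\sum_k\|x_k\|^2:=\sum_k\sum_n\eta_k(n)|x_k(n)|^2<\infty .
\]
The operator $T$ acts on $\cH$ by shifting every tape $x_k$.
\end{definition}

Each constraint involves finitely many coordinates, so $\cH$ is a closed subspace of $\bigoplus_k\ell^2(\eta_k;E_k)$.

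\begin{lemma}\label{lem:noeig}
$T$ is invertible on $\cH$, satisfies $\|T^j\|\le1+|j|$ for $j\in\Z$, and has no eigenvalues.
\end{lemma}

\begin{proof}
The inequality $\eta(n-j)\le(1+|j|)^2\eta(n)$ passes to $\eta_k$ and gives the bound on $T^j$. So any eigenvalue $\lambda$ is unimodular. If $Tx=\lambda x$, then $x_k(n)=\lambda^nu_k$ with $u_k=P_k(\lambda)u_{k+1}$. Hence $|u_k|$ is non-decreasing, while $\sum_k|u_k|^2=\|x\|^2<\infty$. Thus $x=0$.
\end{proof}

Fix a tail bound $\tau$. For a random variable $N\ge0$ define the \emph{gauge}
\[
[N]:=\inf\{c>0:\ \Prob(N>ct)\le c\,\tau(t)\text{ for all }t\ge1\},
\]
and put $[Y]:=[\,\|Y\|\,]$ for a random vector $Y$. The gauge is monotone under stochastic domination, and every $c>[N]$ has the defining property.

\begin{lemma}\label{lem:gauge}
\begin{enumerate}
\item[(a)] $[\sum_iN_i]\le\sum_i[N_i]$ for countable sums, $[aN]\le a[N]$ for $a\ge1$, and $[N]\le\|N\|_\infty$.
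\item[(b)] If $[N]<c$, then $\Prob(N>c)\le c$. If $\sum_i[N_i]<\infty$, then $\sum_iN_i<\infty$ almost surely. If $[Y]<1$, then the law of $Y$ obeys $\tau$.
\item[(c)] For $R,c>0$ there is $\delta(R,c)>0$ such that $N\le R$ and $\E N^2\le\delta(R,c)$ imply $[N]\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definition, the union bound and the Borel--Cantelli lemma. For (c), take $\delta(R,c)=c^3\tau(\max(1,R/c))$ and use Chebyshev's inequality for $t<R/c$.
\end{proof}

A \emph{system} $(\Omega,m,S)$ is an invertible measure-preserving transformation of a standard probability space, and we put $Uf=f\circ S$. A measurable map $X\colon\Omega\to\cH$ is \emph{equivariant} if $X\circ S=TX$ almost surely. Its law is then $T$-invariant. Given bounded measurable functions $f_k\colon\Omega\to E_k$ with $f_k=P_k(U)f_{k+1}$, set
\begin{equation}\label{eq:X}
X(\omega)_k(n):=f_k(S^n\omega),\qquad N_k(\omega):=\|X(\omega)_k\|.
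\end{equation}
If $\sum_k[N_k]<\infty$, this defines an equivariant map into $\cH$ with $[X]\le\sum_k[N_k]$.

A \emph{tower} of height $h$ with base $B$ is a family of disjoint sets $B,SB,\dots,S^{h-1}B$. For a function $w$ on $\Omega$ let $w^\sharp:=(\sum_n\eta(n)|U^nw|^2)^{1/2}$. The next lemma is the only place where divergence of an integral of $\tau$ is used.

\begin{lemma}\label{lem:profile}
Let $p\in\{1,2\}$ and $\int_1^\infty t^{p-1}\tau(t)\dd t=\infty$, and let $\eps,M>0$. There are a continuous $\phi\colon[0,1]\to[0,\infty)$ with $\int_0^1\phi^p\ge M$ and an integer $h_*$ with the following property. For every tower of height $h\ge h_*$ with base $B$, in every system,
\begin{equation}\label{eq:w}
w:=\sum_{0\le r<h}\phi(r/h)\one_{S^rB}\quad\text{satisfies}\quad[w^\sharp]\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
For $u>0$ let $q(u)=\sup(\{0\}\cup\{t\ge1:\tau(t)>u\})$. This function is non-increasing and vanishes for $u\ge1$, and $|\{q>t\}|\le\tau(t)\le|\{q\ge t\}|$ for $t\ge1$. With $c=\min(\eps,1)/2$, the function $u\mapsto c\,q(u/c)$ on $[0,1]$ therefore has gauge at most $c$ and is not in $L^p$. As it is monotone, it has a continuous minorant $\phi\ge0$ with $\phi(0)=\phi(1)=0$ and $\int\phi^p\ge M$.

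Let $\theta$ be the modulus of continuity of $\phi$ at $1/h$. Since $m(B)\le1/h$, the function $w$ is stochastically dominated by $\phi+\theta$, so $[w]\le c+\theta$. Since $\phi$ vanishes at both endpoints, $|Uw-w|\le\theta$. The triangle inequality in $\ell^2(\eta)$ gives
\[
w^\sharp\le w+\Big(\sum_n\eta(n)\min(|n|\theta,\|\phi\|_\infty)^2\Big)^{1/2}.
\]
Both $\theta$ and the last term tend to $0$ as $h\to\infty$.
\end{proof}

Full support will be obtained by adding rare perturbations, an idea taken from \cite{GW}.

\begin{lemma}\label{lem:full}
Let $(\Omega,m,S)$ be ergodic, and let $\cH_0\neq\{0\}$ be a closed subspace of $\cH$ invariant under $T^{\pm1}$. For $0<\eps<1$ let $\cY_\eps$ be a family of equivariant maps $\Omega\to\cH_0$ of gauge at most $\eps$, stable under composition with $S^{\pm1}$. Assume that for all $x$ in a dense subset of $\cH_0$ and all $\eps$, some $Y\in\cY_\eps$ has $m(\|Y-x\|<\eps)>0$.

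Let $X^0\colon\Omega\to\cH_0$ be equivariant with $[X^0]\le1/2$. Then there are $Y^i\in\cY_{\eps_i}$ with $\sum_i\eps_i\le1/6$ such that the law of $X^0+\sum_{i\ge1}Y^i$ has support $\cH_0$ and obeys $\tau$.
\end{lemma}

\begin{proof}
Let $(x^i)$ be a dense sequence in $\cH_0$ and let $\eps_1=1/8$. Suppose that $\eps_i$ and $X^{i-1}=X^0+\sum_{j<i}Y^j$ are defined, and pick $y$ in the support of the law of $X^{i-1}$. Some $Y\in\cY_{\eps_i}$ is within $2\eps_i$ of $x^i-y$ with positive probability. By ergodicity there is $n$ such that, with $Y^i=Y\circ S^n$, the set
\[
G_i=\{\|X^{i-1}+Y^i-x^i\|<3\eps_i\}
\]
has positive measure. Put $\eps_{i+1}=\frac14\min(\eps_i,m(G_i))$.

By Lemma~\ref{lem:gauge}, the series $X=X^0+\sum_iY^i$ converges almost surely and $[X]<1$. The sum $\sum_{j>i}\|Y^j\|$ has gauge at most $\frac43\eps_{i+1}<2\eps_{i+1}$, so it exceeds $\eps_i$ with probability at most $m(G_i)/2$. Hence $m(\|X-x^i\|<4\eps_i)>0$ for every $i$.
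\end{proof}

\subsection{Flat signs and the second moment}

To move a function to the base of a tower of height $h$, one needs a filter with about $h$ terms. In general such a filter has norm of order $h$, which leads to the first moment. If the function carries suitable signs, the norm drops to order $\sqrt h$, and this leads to the second moment.

\begin{lemma}\label{lem:flat}
There is an absolute constant $C$ such that for all $h\geq1$ and $I\subseteq\{0,\dots,h-1\}$ there are signs $\xi_i=\pm1$ with $|\sum_{i\in I}\xi_iz^i|\le C\sqrt h$ on $\Sone$.
\end{lemma}

\begin{proof}
By Spencer's theorem \cite{Sp}, any $n$ real linear forms in $n$ variables with coefficients in $[-1,1]$ are simultaneously at most $K\sqrt n$ in modulus at some point of $\{\pm1\}^n$, where $K$ is absolute. Apply this with $n=16h$, adding dummy variables, to the real and imaginary parts of the polynomial at the $8h$-th roots of unity. By Bernstein's inequality, the supremum on $\Sone$ is at most twice the maximum over these roots.
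\end{proof}

We use two results from ergodic theory. First, there is a rank-one system $(\Omega_0,m_0,S_0)$ that is mixing of all orders \cite{Or,Ry}. Rank one means that there are towers, with heights tending to infinity, which exhaust $\Omega_0$, whose levels generate the $\sigma$-algebra, and each of which arises from the previous one by cutting and stacking. Every subsequence of these towers has the same properties. Second, a weakly mixing compact group extension of a system that is mixing of all orders is itself mixing of all orders \cite{Ru}.

Assume now that $\int_1^\infty t\,\tau(t)\dd t=\infty$. We build a stack with $E_k=\C$ by choosing a subsequence of the towers, with bases $B_k$ and heights $h_k$, together with amplitudes $a_k$ and tolerances $\eps_k$. Start with any of the towers, $a_1=\eps_1=1$ and $\psi_1=\delta_0$. Given the data up to stage $k$, proceed in the following order.

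\begin{enumerate}
\item Put $R_k=a_1+\dots+a_k$. Choose an integer $n_k$ and then $\eps_{k+1}\in(0,\eps_k/2]$ with
\begin{equation}\label{eq:nk}
k^2R_k^2/n_k\le\delta(kR_k,1/k),\qquad 2k^2n_k\eps_{k+1}\le1/k .
\end{equation}
\item Take $\phi$ and $h_*$ from Lemma~\ref{lem:profile} with $p=2$, $\eps=\eps_{k+1}$ and $M=2C^2a_k^2$. Choose a later tower, of height $h=h_{k+1}\ge h_*$, so high that
\begin{equation}\label{eq:hk}
\sum_{0\le r<h}\phi(r/h)^2\ge C^2a_k^2h,\qquad Ca_k/\sqrt h\le1/k .
\end{equation}
\item Put $a_{k+1}=Ca_k\sqrt h$. Let $\psi_{k+1}(-r)$ be proportional to $\phi(r/h)^2$ for $0\le r<h$, and zero elsewhere. By \eqref{eq:hk},
\begin{equation}\label{eq:psi}
a_{k+1}^2\,\psi_{k+1}(-r)\le\phi(r/h)^2\qquad(0\le r<h).
\end{equation}
\item Write $B_k=\bigsqcup_{i\in I_k}S_0^iB_{k+1}$, where the intervals $i+[0,h_k)$, $i\in I_k$, are disjoint and contained in $[0,h)$. Take signs $\xi_{k,i}$ for $I_k$ from Lemma~\ref{lem:flat}, and put
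\[
P_k(z)=\frac1{C\sqrt{h}}\sum_{i\in I_k}\xi_{k,i}z^{-i}.
\]
\end{enumerate}

The signs are realized by a Morse cocycle, as in Keane's generalized Morse sequences \cite{Ke}. Define $\sigma_k\colon\{0,\dots,h_k-1\}\to\{\pm1\}$ by $\sigma_1=1$ and
\[
\sigma_{k+1}(i+r)=\xi_{k,i}\,\sigma_k(r)\qquad(i\in I_k,\ 0\le r<h_k),
\]
with $\sigma_{k+1}=1$ at the remaining positions. The prescriptions $\chi=\sigma_k(r)\sigma_k(r+1)$ on $S_0^rB_k$, for $0\le r\le h_k-2$, are consistent as $k$ varies and define $\chi$ almost everywhere. On $\Omega=\Omega_0\times\{\pm1\}$, with the product of $m_0$ and the uniform measure, let
\[
S(\omega,s)=(S_0\omega,\chi(\omega)s),\qquad e_k(\omega,s)=s\,\sigma_k(0)\one_{B_k}(\omega),\qquad f_k=a_ke_k .
\]

\begin{lemma}\label{lem:system}
We have $f_k=P_k(U)f_{k+1}$. The variables $N_k$ from \eqref{eq:X} satisfy $N_k\le a_k$ and $[N_k]\le\eps_k$. The system $S$ is mixing of all orders.
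\end{lemma}

\begin{proof}
The product of $\chi$ along a tower telescopes, so
\begin{equation}\label{eq:levels}
U^{-r}e_k(\omega,s)=s\,\sigma_k(r)\one_{S_0^rB_k}(\omega)\qquad(0\le r<h_k).
\end{equation}
Since $\xi_{k,i}\sigma_{k+1}(i)=\sigma_k(0)$, we get $\sum_{i\in I_k}\xi_{k,i}U^{-i}e_{k+1}=e_k$. This is the first claim.

The bound $N_k\le a_k$ holds because $\eta_k$ is a probability vector, and it gives $[N_1]\le\eps_1$. Let $w$ be the function \eqref{eq:w} for the tower over $B_{k+1}\times\{\pm1\}$ and the profile $\phi$ of step (2). By \eqref{eq:psi},
\[
\sum_j\psi_{k+1}(j)\,|U^jf_{k+1}|^2\le w^2 .
\]
As $\eta_{k+1}=\eta*\psi_{k+1}$, it follows that $N_{k+1}\le w^\sharp$, and so $[N_{k+1}]\le\eps_{k+1}$.

By \cite{Ru}, it remains to show that every eigenfunction of $S$ is constant. Its even and odd parts with respect to $s$ are again eigenfunctions or zero. The even part is constant because $S_0$ is mixing. Let $g$ be the odd part, with $Ug=\lambda g$. Then $|g|$ is even and invariant, hence constant, and we may assume $|g|\le1$. From $\langle f_k,g\rangle=P_k(\lambda)\langle f_{k+1},g\rangle$ and \eqref{eq:hk} we get, for all $l\ge k$,
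\[
|\langle f_k,g\rangle|\le|\langle f_{l+1},g\rangle|\le a_{l+1}/h_{l+1}\le1/l .
\]
So $g$ is orthogonal to all the functions \eqref{eq:levels}. They span a dense subspace of the odd functions, and therefore $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{thm:fly}. Assume (i), and let $X$ be the equivariant map \eqref{eq:X} given by Lemma~\ref{lem:system}. Its law is symmetric, since $X(\omega,-s)=-X(\omega,s)$. Let $\cH_0\ne\{0\}$ be the closed linear span of the support of this law. It is invariant under $T^{\pm1}$.

We apply Lemma~\ref{lem:full} to the product system $\Omega^{\N}$, which is mixing of all orders. Take $X^0=0$, and let $\cY_\eps$ consist of all equivariant maps into $\cH_0$ of gauge at most $\eps$. To check the hypothesis, let $x=\sum_{l=1}^dc_lx^l$, where the $x^l$ lie in the support of the law of $X$. Choose $k\ge\max(d,\sum_l|c_l|,2/\eps)$. Using independent copies $X^{j,l}$ of $X$ on distinct coordinates of $\Omega^\N$, put
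\[
Y=\frac1{n_k}\sum_{j=1}^{n_k}\sum_{l=1}^dc_lX^{j,l}.
\]
By independence, $x$ lies in the support of the law of $Y$.

Let $Y'$ consist of the first $k$ tapes of $Y$, and $Y''$ of the others. Then $Y'$ is an average of $n_k$ independent centred vectors of norm at most $kR_k$. So $\E\|Y'\|^2\le k^2R_k^2/n_k$, and $[Y']\le1/k$ by \eqref{eq:nk} and Lemma~\ref{lem:gauge}(c). By Lemma~\ref{lem:gauge}(a) and \eqref{eq:nk},
\[
[Y'']\le k\cdot dn_k\sum_{i>k}\eps_i\le2k^2n_k\eps_{k+1}\le1/k .
\]
Thus $Y\in\cY_\eps$.

Lemma~\ref{lem:full} now gives an invariant measure with support $\cH_0$ that obeys $\tau$. It defines a factor of $\Omega^\N$, so it is mixing of all orders. By Lemma~\ref{lem:noeig}, $T|_{\cH_0}$ has the remaining properties in (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) If the lower limit is positive, apply Theorem~\ref{thm:fly}. Otherwise choose $t_0=1$ and $t_k\ge2t_{k-1}$ with $\Phi(t_k)\le2^{-k}t_k^2$, and let
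\begin{equation}\label{eq:step}
\tau(t)=t_k^{-2}\quad\text{for }t_{k-1}\le t<t_k .
\end{equation}
Then $\int_1^\infty t\,\tau(t)\dd t=\infty$, so Theorem~\ref{thm:main} applies. Every $\varrho$ obeying $\tau$ has $\int\Phi(\|x\|)\,\varrho(\mathrm dx)\le\Phi(1)+\sum_k\Phi(t_k)t_k^{-2}<\infty$.

(b) Take $T$ and $\varrho$ from Theorem~\ref{thm:main}(iii). The growth bound makes $\beta\mapsto\beta(T)=\sum_n\hat\beta(n)T^n$ a continuous homomorphism on $C^\infty(\Sone)$. By a partition of unity, some $\beta$ vanishing on an open arc has $\beta(T)\ne0$. Choose a smooth real $\theta$ with $\e^{i\theta(z)}=z$ on the support of $\beta$. Let $A$ be the restriction of $i\theta(T)$ to the closure of the range of $\beta(T)$. On this space $\e^A=T$, so $A$ has no eigenvalues. For $t\ne0$ and $\mu\in\C$, the operator $\e^{tA}-\mu$ is a product of an invertible operator and finitely many factors $A-a$, so it is injective.

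Choose $c>0$ such that $V_t=c\,\e^{tA}\beta(T)$ is a contraction for $0\le t\le1$. The map $t\mapsto(V_t)_*\varrho$ is $1$-periodic. Hence $\int_0^1(V_t)_*\varrho\dd t$ is invariant under the group. It has full support and obeys $\tau$.
\end{proof}

\subsection{A universal stack and the first moment}

Now no signs are available. We use vector-valued tapes instead, and move every function onto a profile from Lemma~\ref{lem:profile}.

Assume that $\int_1^\infty\tau(t)\dd t=\infty$. Let $\psi_k=\delta_0$ for all $k$, and let $E_1=\C$ and $R_1=1$. Given $E_k$ and $R_k$, take $\phi_{k+1}$ and $h_*$ from Lemma~\ref{lem:profile} with $p=1$, $\eps=2^{-k-3}$ and $M=6R_k$. Choose $h=h_{k+1}\ge h_*$ with $\sum_{0\le r<h}\phi_{k+1}(r/h)\ge3hR_k$. Put
\[
R_{k+1}=\|\phi_{k+1}\|_\infty,\qquad E_{k+1}=E_k^{3h},\qquad
P_k(z)(u_j)_{0\le j<3h}=\frac1{\sqrt{3h}}\sum_jz^ju_j .
\]
This defines a stack. Call $x\in\cH$ \emph{tame} if $\sup_{k,n}|x_k(n)|/R_k<\infty$, and let $\cH_0$ be the closure of the space of tame vectors. It is invariant under $T^{\pm1}$. None of these objects depends on a system.

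\begin{lemma}\label{lem:lift}
On every non-atomic ergodic system there are functions $0\le w_k\le R_k$, $k\ge2$, with $[w_k^\sharp]\le2^{-k-2}$ and the following property. If $b\ge1$ and $g\colon\Omega\to E_J$ is measurable with $|g|\le bR_J$, then there are bounded functions $f_k=P_k(U)f_{k+1}$ with $f_J=g$ and $|f_k|\le bw_k$ for $k>J$.
\end{lemma}

\begin{proof}
Fix $k\geq1$ and $h=h_{k+1}$. By Rokhlin's lemma, some set of positive measure has all return times at least $h$. Cut each column of its Kakutani skyscraper into pieces of heights between $h$ and $2h$, and let $B$ be the union of the bottoms of the pieces. Let $w=w_{k+1}$ be the function \eqref{eq:w} for $B$ and $\phi_{k+1}$.

Any $3h$ consecutive points of an orbit include a complete passage through the tower. Hence $W:=\sum_{0\le j<3h}U^jw\ge3hR_k$. For a bounded $f\colon\Omega\to E_k$ define $\Lambda_kf\colon\Omega\to E_{k+1}$ by
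\[
(\Lambda_kf)_j=\sqrt{3h}\;w\;U^{-j}(f/W),\qquad0\le j<3h .
\]
Then $P_k(U)\Lambda_kf=\sum_j(U^jw)f/W=f$ and $|\Lambda_kf|\le w_{k+1}\|f\|_\infty/R_k$. Now set $f_J=g$, $f_{k+1}=\Lambda_kf_k$ for $k\ge J$, and $f_k=P_k(U)f_{k+1}$ for $k<J$.
\end{proof}

In the situation of the lemma we have $N_k\le bw_k^\sharp$ for $k>J$. So \eqref{eq:X} defines an equivariant map $X^g$ with tame values.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(b)]
We use $T|_{\cH_0}$, which has no eigenvalues by Lemma~\ref{lem:noeig}. Fix a non-atomic ergodic system and a measurable injection $g_0\colon\Omega\to[0,1/4]\subset E_1$. The map $X^0:=X^{g_0}$ has gauge at most $1/4+1/8$. Let $\cY_\eps$ consist of the equivariant maps $Y$ into $\cH_0$ with $[Y]\le\eps$ and $m(Y_1(0)\ne0)\le\eps$.

We check the hypothesis of Lemma~\ref{lem:full} for a tame $x$, say with $|x_k(n)|\le bR_k$ and $b\ge1$. Choose $J$ with $\sum_{k>J}\|x_k\|^2<(\eps/3)^2$ and $b2^{-J}<\eps/3$. Then $Z=b\sum_{k>J}w_k^\sharp$ has gauge less than $\eps/3$, so $m(Z\le\eps/3)>0$.

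Consider any sequence $y_J$ that is bounded by $bR_J$ and agrees with $x_J$ on $[-L,L]$, and put $y_k=P_k(T)y_{k+1}$ for $k<J$. For $k\le J$, the differences $y_k-x_k$ are bounded independently of $L$ and vanish on $[-L+d,L-d]$, where $d$ depends only on $J$. As $\eta$ is summable, we can fix $L$ so that always $\sum_{k\le J}\|y_k-x_k\|^2<(\eps/3)^2$.

By aperiodicity there are sets $G\subseteq\{Z\le\eps/3\}$ of arbitrarily small positive measure such that the $S^nG$, $|n|\le L$, are disjoint. For $g=\sum_{|n|\le L}x_J(n)\one_{S^nG}$ we then have $\|X^g-x\|<\eps$ on $G$. As $m(G)\to0$, the functions $f_1,\dots,f_J$ stay uniformly bounded and the measures of their supports tend to $0$. Since $\E N_k^2=\E|f_k|^2$, Lemma~\ref{lem:gauge}(c) gives $[N_k]\to0$ for $k\le J$. The other tapes contribute at most $[Z]<\eps/3$ to the gauge. So $X^g\in\cY_\eps$ when $m(G)$ is small.

Lemma~\ref{lem:full} yields an equivariant $X=X^0+\sum_iY^i$ whose law has support $\cH_0$ and obeys $\tau$. Outside a set $D$ of measure at most $1/6$ we have $X(\omega)_1(0)=g_0(\omega)$. By the ergodic theorem, for any $\omega,\omega'$ in a suitable invariant set of full measure there is $n$ with $S^n\omega,S^n\omega'\notin D$. If $X(\omega)=X(\omega')$, then $g_0(S^n\omega)=g_0(S^n\omega')$, and so $\omega=\omega'$. Thus $X$ is an isomorphism onto its law.
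\end{proof}

\subsection{Light tails and eigenvalues}

Let $T$ now be any operator with an invariant measure $\varrho$. The natural extension is a stationary process $(X_n)_{n\in\Z}$ with $X_{n+1}=TX_n$ and $X_0$ of law $\varrho$. In a Hilbert space $\cH$, let $y\in\cH$, let $(u_j)_{j\in\Z}$ be finitely supported, and put
\begin{equation}\label{eq:r}
r_j=y\one_{j=0}-u_{j-1}+T^*u_j .
\end{equation}
The terms involving $u$ cancel along an orbit, so
\begin{equation}\label{eq:filter}
\langle X_n,y\rangle=\sum_j\langle X_{n+j},r_j\rangle .
\end{equation}
When eigenvalues are scarce, the filter $r$ can be made small.

We use the Gaussian correlation inequality \cite{Ro,LM}: the standard Gaussian measure $\mathbf g$ on $\R^N$ satisfies $\mathbf g(K\cap K')\ge\mathbf g(K)\mathbf g(K')$ for closed symmetric convex sets $K,K'$. The packing argument below is the one from the proof of the dual Sudakov inequality \cite[Section 3.3]{LT}.

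\begin{proof}[Proof of Theorem~\ref{thm:entropy}(a)]
Suppose first that $Tv_n=v_{n+1}$ for some non-zero $v\in\ell^2(\Z;\cH)$. Then $v(\lambda)=\sum_n\lambda^{-n}v_n$ is a non-zero element of $L^2(\Sone;\cH)$ with $Tv(\lambda)=\lambda v(\lambda)$ almost everywhere, and we are done. So assume that the operator $(\Delta v)_n=v_{n+1}-Tv_n$ is injective on $\ell^2(\Z;\cH)$, and that $\E\|X_0\|<\infty$. We show that the entropy is zero.

Fix $y\in\cH$, put $F_n=\Re\langle X_n,y\rangle$, and fix $a$ with $\Prob(F_0=a)=0$. It suffices to show that the process $b_n=\one_{F_n>a}$ has entropy rate zero. Indeed, the corresponding half-spaces generate the Borel $\sigma$-algebra, and the sets whose indicator process has entropy rate zero form a $\sigma$-algebra, the Pinsker algebra, on which the entropy vanishes.

Let $\kappa,\rho>0$ be small, and put $\theta=\rho\sqrt\kappa$ and $\Lambda=1+2\E\|X_0\|/\kappa$. Let $Z_n$ be the integer nearest to $F_n/R$. Since $\E|Z_0|\le2\E|F_0|/R$, we can fix $R$ so large that the Shannon entropy satisfies $H(Z_0)\le\kappa$. Next choose $\eps\in(0,1)$ so small that
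\begin{equation}\label{eq:eps}
s:=5\sqrt\eps\,\Lambda/\theta^2\quad\text{satisfies}\quad s^2R^2/8-2\log(1-\eps)\le\kappa .
\end{equation}
The range of $\Delta^*$ is dense and $(\Delta^*u)_j=u_{j-1}-T^*u_j$. So we can choose a finitely supported $u$ in \eqref{eq:r} with $\sum_j\|r_j\|^2\le\eps^2$.

\emph{A large convex set.} For $\gamma\in\R^N$ put $\Gamma_l(\gamma)=\sum_{n=1}^N\gamma_nr_{l-n}$. For large $N$, at most $2N$ of these linear maps are non-zero, and below $l$ runs over their indices. We have $\int\|\Gamma_l\|^2\dd\mathbf g\le\eps^2$. By Markov's inequality and the Gaussian correlation inequality, the set
\[
K=\{\gamma:\|\Gamma_l(\gamma)\|\le\sqrt\eps\text{ for all }l\}\quad\text{has}\quad\mathbf g(K)\ge(1-\eps)^{2N}.
\]
Let $F=(F_1,\dots,F_N)$. By \eqref{eq:filter}, $\gamma\cdot F=\Re\sum_l\langle X_l,\Gamma_l(\gamma)\rangle$. Since $\Prob(\sum_l\|X_l\|>\Lambda N)\le\kappa$, with probability at least $1-\kappa$ the vector $F$ lies in
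\[
V=\{v\in\R^N:|\gamma\cdot v|\le\sqrt\eps\,\Lambda N\text{ for all }\gamma\in K\}.
\]

\emph{Packing.} For $z\in\Z^N$ let $Q_z=Rz+[-R/2,R/2]^N$. Let $\mathcal N_z\subseteq V\cap Q_z$ be a maximal set of points at mutual Euclidean distances at least $\theta\sqrt N$. The translates $K+s(v-Rz)$, $v\in\mathcal N_z$, are disjoint. Indeed, $\gamma+sv=\gamma'+sv'$ with $\gamma,\gamma'\in K$ and $v\ne v'$ would give
\[
5\sqrt\eps\,\Lambda N\le s|v-v'|^2=(\gamma'-\gamma)\cdot(v-v')\le4\sqrt\eps\,\Lambda N .
\]
By the symmetry of $K$, $\mathbf g(K+v)\ge\e^{-|v|^2/2}\mathbf g(K)$ for every $v$. So each translate has measure at least $\e^{-s^2R^2N/8}(1-\eps)^{2N}$, and \eqref{eq:eps} gives $|\mathcal N_z|\le\e^{\kappa N}$.

\emph{Entropy.} Let $Z=(Z_1,\dots,Z_N)$. If $F\in V$, let $\hat F$ be a point of $\mathcal N_Z$ nearest to $F$, with ties broken by a fixed rule. Otherwise let $\hat F=0$. Then $H(\hat F)\le\log2+2\kappa N$. If $F\in V$, then $|F-\hat F|\le\theta\sqrt N$, so $|F_n-\hat F_n|>\rho$ for at most $\kappa N$ indices. Therefore
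\[
\frac1N\sum_{n=1}^N\Prob\big(b_n\ne\one_{\hat F_n>a}\big)\le\beta:=2\kappa+\Prob(|F_0-a|\le\rho).
\]
For $\beta\le1/2$, subadditivity of entropy and concavity of the binary entropy function $h_2$ give
\[
H(b_1,\dots,b_N)\le\log2+2\kappa N+Nh_2(\beta).
\]
Divide by $N$, let $N\to\infty$, and then let $\kappa,\rho\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dep}]
For every $\lambda\in\Sone$ the operator $\lambda-T^*$ has dense range. Given $y$ and $\eps$, a partition of unity followed by trigonometric approximation yields a Laurent polynomial $u(\lambda)=\sum_j\lambda^ju_j$ with $\|y-(\lambda-T^*)u(\lambda)\|\le\eps$ on $\Sone$. In the notation \eqref{eq:r}, this says $\sup_{\lambda \in \Sone}\|\sum_j\lambda^jr_j\|\le\eps$. By the spectral theorem for the time shift, every square-integrable stationary $\cH$-valued process $(X'_j)$ then satisfies
\begin{equation}\label{eq:L2}
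\E\Big|\sum_j\langle X'_j,r_j\rangle\Big|^2\le\eps^2\,\E\|X_0'\|^2 .
\end{equation}

Let $(y_k)$ list each element of a countable dense set infinitely often. Choose such a filter for $y_k$ and $\eps=1/k$, and let $L_k$ be its number of non-zero terms. Define $\tau$ by \eqref{eq:step} with $t_0=1$ and $t_k\ge\max(2t_{k-1},kL_k)$.

Suppose that $\varrho$ is invariant and obeys $\tau$. The process $X_j'=X_j\one_{\|X_j\|\le t_k}$ has $\E\|X'_0\|^2\le1+k$ and $L_k\Prob(X_0'\ne X_0)\le1/k$. By \eqref{eq:filter} and \eqref{eq:L2}, for every $c>0$,
\[
\Prob(|\langle X_0,y_k\rangle|>c)\le\frac{1+k}{k^2c^2}+\frac1k\longrightarrow0 .
\]
Hence $X_0=0$ almost surely.
\end{proof}

\subsection{Countable spectrum on \texorpdfstring{$\Sone$}{the circle}}

The set $\Sigma$ will be the set of singularities of the Carleman transform of a typical orbit.

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Let $\cX$ be the Banach space. Passing to an ergodic component, we may assume that $\varrho$ is ergodic and non-trivial, and non-fixing if it was so originally. Realize $(X_n)$ on the space of orbits $\omega$, with the ergodic shift $S$. Then $X_0\ne0$ almost surely.

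The variable $\log\|X_1\|-\log\|X_0\|$ is bounded above. By the ergodic theorem, $n^{-1}\log\|X_n\|$ converges almost surely to its mean, possibly $-\infty$, as $n\to\pm\infty$. By stationarity it also tends to $0$ in probability, so the limit is $0$. Hence
\[
\cR_\omega(z)=\sum_{n\ge0}z^{-n-1}X_n\quad(|z|>1),\qquad
\cR_\omega(z)=-\sum_{n<0}z^{-n-1}X_n\quad(|z|<1)
\]
almost surely defines a holomorphic function off $\Sone$, and
\begin{equation}\label{eq:res}
(z-T)\cR_\omega(z)=X_0,\qquad\cR_{S\omega}=T\cR_\omega .
\end{equation}

For a disc $D$, consider the event that $\cR_\omega$ extends holomorphically to $D$. By uniqueness of the extension and the Lusin--Souslin theorem, this event is measurable and the extension depends measurably on $\omega$. By \eqref{eq:res} and ergodicity, it has probability $0$ or $1$. Using countably many discs, we find a deterministic compact set $\Sigma\subseteq\Sone$ that is almost surely the set of points across which $\cR_\omega$ does not extend. Since $\cR_\omega$ vanishes at infinity and $X_0\ne0$, Liouville's theorem gives $\Sigma\ne\emptyset$.

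Let $\lambda\in\Sone\setminus\sigma_{\mathrm{ap}}(T)$. Then $z-T$ is uniformly bounded below for $z$ in a disc $D$ around $\lambda$. By \eqref{eq:res}, $\cR_\omega$ is bounded on $D\setminus\Sone$. The identity
\[
(z-T)(\cR_\omega(z)-\cR_\omega(z'))=(z'-z)\cR_\omega(z')
\]
shows that it is Lipschitz there. It therefore extends continuously to $D$, and holomorphically by Morera's theorem. Thus $\Sigma\subseteq\sigma_{\mathrm{ap}}(T)$.

Now let $\lambda$ be an isolated point of $\Sigma$. Integrating over a small circle around $\lambda$, with the principal branch of the power, define
\[
G_\omega(\zeta)=\frac1{2\pi i}\oint(z/\lambda)^\zeta\,\cR_\omega(z)\dd z,\qquad Y=G_\omega(0).
\]
The circle can be arbitrarily small, so $G_\omega$ is entire of exponential type zero. By \eqref{eq:res}, the coefficients of the principal part of $\cR_\omega$ at $\lambda$ are $(T-\lambda)^jY$, $j\ge0$. As the singularity is not removable, $Y\ne0$. Moreover, \eqref{eq:res} gives
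\[
G_{S\omega}(\zeta)=TG_\omega(\zeta)=\lambda G_\omega(\zeta+1).
\]
So if $u$ is an independent uniform point of $\Sone$, the process $(uG_\omega(n))_{n\ge0}$ is stationary.

Let $\varphi\in\cX^*$ and $g(t)=\Re\varphi(uG_\omega(t))$ for $t\in\R$. This function extends to an entire function of exponential type zero. Suppose that $g(0)\ne g(1)$ with positive probability. Then some fixed real $a$ lies strictly between $g(0)$ and $g(1)$ with positive probability. By the ergodic theorem, with positive probability $g-a$ changes sign on $[n,n+1]$ for a set of $n$ of positive density. This is impossible, because by Jensen's formula a non-zero entire function of exponential type zero has $o(r)$ zeros in $|\zeta|\le r$.

Using countably many $\varphi$, we conclude that $G_\omega(1)=G_\omega(0)$, that is, $TY=\lambda Y$ almost surely. So $\lambda$ is an eigenvalue. If $\Sigma=\{1\}$, deforming the contour to $|z|=2$ gives $Y=X_0$, so $\varrho$ is concentrated on $\ker(T-1)$. Since a non-empty countable compact set has an isolated point, the first part is proved.

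\medskip
For the converse, note that an uncountable compact subset of $\Sone$ contains a Cantor set $\mathcal C$ with partitions $\cD_k$, $k\ge0$, into $2^k$ clopen cells of diameter at most $4^{-k}$, each splitting into two cells of $\cD_{k+1}$. Fix a point $z_I$ in each cell $I$. Let $\cX$ be the space of finitely additive complex functions $\nu$ on the clopen subsets of $\mathcal C$ with $\max_{I\in\cD_k}|\nu(I)|\to0$. With the supremum over all cells as norm, it is a closed subspace of $c_0$.

For a Lipschitz function $\varphi$ on $\mathcal C$ put
\[
(\varphi\nu)(I)=\lim_{j\to\infty}\sum_{J\in\cD_j,\,J\subseteq I}\varphi(z_J)\nu(J).
\]
For $I\in\cD_k$, the $j$-th and $(j+1)$-st sums differ by at most $2^{j+1-k}4^{-j}\operatorname{Lip}(\varphi)\|\nu\|$. So the limit exists, and
\[
|(\varphi\nu)(I)-\varphi(z_I)\nu(I)|\le4^{1-k}\operatorname{Lip}(\varphi)\|\nu\| .
\]
It follows that $\varphi$ acts boundedly on $\cX$. Summing the estimate over the cells of $\cD_k$ and letting $k\to\infty$ shows that the action is multiplicative. Hence the operator $T$ of multiplication by $z$ has its spectrum in $\mathcal C$.

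Suppose that $T\nu=\lambda\nu$. For every cell $I$ not containing $\lambda$, the function $\one_I/(z-\lambda)$ is Lipschitz, so $\nu(I)=0$. Then $\nu(I)=\nu(\mathcal C)$ for every cell containing $\lambda$, and the decay condition gives $\nu=0$.

Finally, let $\nu$ be circularly symmetric complex Gaussian white noise on $\mathcal C$ with $\E|\nu(I)|^2=2^{-k}$ for $I\in\cD_k$. By the Borel--Cantelli lemma, $\nu\in\cX$ almost surely. Since $(T\nu)(I)=\int_Iz\dd\nu$ and $|z|=1$, the variables $T\nu$ and $\nu$ have the same law.
\end{proof}

\end{document}
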